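# A short proof of the quasistatic limit theorem for nonconvex gradient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agostiniani, Rossi and Savaré described the limit $\varepsilon\to0$ of $\varepsilon u'+\partial E_t(u)\ni0$ in a Hilbert space, for nonsmooth, nonconvex energies whose critical values form a null set. We give a short proof of their theorem under the same hypotheses. One global reparametrization produces both the limit evolution and its optimal jump transitions, so no compactness theory for the transition cost is needed. We also give a short proof of their second main theorem, on purely atomic dissipation, under a weaker hypothesis.

## 1. Introduction

We study the limit $\varepsilon\to0$ of
$$\varepsilon u'(t)+\partial E_t(u(t))\ni0\qquad\text{for a.e. }t\in(0,T).\tag{1}$$

**Known results.** For smooth energies in finite dimension, Zanini [Z] identified the limit under transversality conditions. Agostiniani and Rossi [AR] treated isolated critical points and introduced Dissipative Viscosity solutions. Almi, Fornasier, Klemenc and Scagliotti [AFKS] constructed related evolutions in a quotient space, by a different scheme and under different hypotheses.

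The best known result on (1) is due to Agostiniani, Rossi and Savaré [ARS]. Their Theorem 1 gives existence, consistency and compactness for nonsmooth energies in Hilbert spaces, allowing continua of critical points. Their Theorem 2 shows that the dissipation is purely atomic if the critical set is countably $\mathcal H^1$-rectifiable. I know of no other proof of either theorem.

Their proof of Theorem 1 first develops a theory of the transition cost [ARS, §5]. This includes a graph characterization of transitions, a compactness theorem using $\Gamma$-limits of slopes, and attainment, nondegeneracy and semicontinuity results. The one-sided limits and the jump conditions are then obtained by diagonal arguments [ARS, §6].

**What is new.**

1. We prove Theorem 1 of [ARS] without that theory. We parametrize each whole trajectory by time plus dissipated energy and take one limit. An elementary lemma shows that no energy is lost in this limit (Lemma 3). On a parameter interval where time stands still, the limit is then an admissible transition whose cost is at most its energy drop. It is therefore optimal, which gives all the jump conditions at once.
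2. The pointwise compactness statement, Theorem A(4) below, holds without the Sard condition.
3. We prove Theorem 2 of [ARS] by one covering argument, without Lusin's property or chain rules along rectifying curves. Atomicity only requires the union of the critical sets to be $\mathcal H^2$-null.

**Credit.** Reparametrizing viscous trajectories goes back to Efendiev and Mielke [EM]; see [MRS16, §4] for the energy–dissipation arclength. It is used on shrinking time intervals in [ARS, Lemma 5.9]. From [ARS] we keep the use of graph limits, the Lipschitz bound away from critical points, Lemma 1, the selection in Step 2, the quadratic energy estimate at critical points, and the criteria of their Lemma 3.12. All of these are proved here. We use no result of [ARS].

## 2. Setting and results

Let $H$ be a separable Hilbert space, $D\subset H$ a convex set, $T>0$, and $E:[0,T]\times D\to\mathbb R$. Set $E_t=+\infty$ outside $D$. We always assume:

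- **(E1)** $E$ has compact sublevels in $[0,T]\times H$. Adding a constant, we take $\min E=1$.
- **(E2)** $P_t(x):=\partial_tE_t(x)$ exists on $[0,T]\times D$ and $|P|\le C_PE$. For each $t$, $P_t$ is continuous on the sublevels of $E_t$.
- **(E3)** For some $\lambda\ge0$, all the functions $E_t+\frac\lambda2|\cdot|^2$ are convex.

Let $\partial E_t$ be the Fréchet subdifferential. The slope and the critical set are
$$g_t(x)=\min\{|\xi|:\xi\in\partial E_t(x)\}\in[0,\infty],\qquad C(t)=\{x:g_t(x)=0\},$$
where $\min\emptyset=\infty$. We use the convention $\infty\cdot0=0$. The Sard condition is:

- **(C)** For every $t$, the set $E_t(C(t))$ is Lebesgue null.

Let $\Sigma$ be the set of times at which $C(t)$ is not totally disconnected.

The following definitions are those of [ARS, §4]. The *cell* of $x\in D$ at time $t$ is the connected component of $C(t)$ containing $x$ if $x\in C(t)$, and is $\{x\}$ otherwise. Under (C), $E_t$ is constant on each cell (Lemma 1).

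An *admissible transition* between cells $U_0,U_1$ at time $t$ is a map $\theta:[0,1]\to D$ with $\theta(0)\in U_0$ and $\theta(1)\in U_1$, such that:

- **(a)** $G=\{r:\theta(r)\notin C(t)\}$ is relatively open, $\theta$ is locally Lipschitz on $G$, and $g_t(\theta)|\theta'|$ is essentially bounded on $G$;
- **(b)** $E_t\circ\theta$ is Lipschitz;
- **(c)** for $r\notin G$, every cluster point of $\theta(r')$ as $r'\to r$ lies in the cell of $\theta(r)$.

The *cost* $c_t(U_0,U_1)$ is the infimum of $\int_Gg_t(\theta)|\theta'|\,dr$ over these transitions.

Let $u:[0,T]\to D$ be Borel, let $U(t)$ be the cell of $u(t)$, and put $e(t)=E_t(u(t))$. Then $u$ is a *Dissipative Viscosity (DV) solution* if the following hold.

- **(D1)** The function $e$ has bounded variation. There is a finite Borel measure $\mu\ge0$ on $[0,T]$, whose set of atoms $J$ is the jump set of $e$, such that
$$\mu([s,t])+e(t)=e(s)+\int_s^tP_r(u(r))\,dr\qquad(s\le t,\ \ s,t\notin J).$$
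- **(D2)** For $t\notin J$, $u(t)\in C(t)$, and all cluster points of $u(r)$ as $r\to t$ lie in $U(t)$.
- **(D3)** For $t\in J$, there are components $U(t-)$ and $U(t+)$ of $C(t)$ containing all cluster points of $u(r)$ as $r\uparrow t$ and as $r\downarrow t$, respectively. They satisfy $e(t\pm)=E_t(U(t\pm))$ and
$$c_t(U(t-),U(t+))=c_t(U(t-),U(t))+c_t(U(t),U(t+))=e(t-)-e(t+)=\mu(\{t\}).$$

The components in (D3) are unique, because $u$ has relatively compact range. As usual, values at $0-$ and $T+$ mean values at $0$ and $T$. The cells $U(0-)$ and $U(T+)$ need not be critical; for instance, a noncritical initial value jumps at time $0$.

A DV solution is a *Balanced Viscosity solution* if $\mu$ is concentrated on $J$.

Sets converge in the sense of Kuratowski: $\mathbf W_n\to\mathbf W$ if every point of $\mathbf W$ is a limit of points $w_n\in\mathbf W_n$, and every cluster point of any sequence $w_n\in\mathbf W_n$ lies in $\mathbf W$. We write $W(t)=\{x:(t,x)\in\mathbf W\}$ for fibres.

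**Theorem A** ([ARS, Theorem 1]). *Assume (C). Let $u_0\in D$ and $\varepsilon_n\to0$. Let $u_n$ solve (1) with $\varepsilon=\varepsilon_n>0$, and suppose*
$$u_n(0)\to u_0,\qquad E_0(u_n(0))\to E_0(u_0).\tag{2}$$

1. *Along a subsequence, the graphs of $u_n$ converge to a compact set $\mathbf V\subset[0,T]\times D$. There is a DV solution $u$ with $u(t)\in V(t)$ for all $t$ and $V(t)\subset U(t)$ for all $t\notin J$.*
2. *These can be chosen so that $u(0)=u_0$ and $\operatorname{dist}(u_n(t),U(t))\to0$ for every $t\in[0,T]$. In particular, $u_n(t)\to u(t)$ whenever $U(t)$ is a singleton.*
3. *If $u_n$ converges pointwise on a set $A\subset[0,T]$, the limit extends to a DV solution.*
4. *If $A\subset[0,T]$ and $A\cap\Sigma$ is countable, a subsequence converges pointwise on $A$. This holds even without (C).*
5. *If $\Sigma$ is countable (respectively, null), a subsequence converges everywhere (respectively, almost everywhere) to a DV solution.*

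*A correction to the printed statement.* In [ARS, Theorem 1(1)], the inclusion $V(t)\subset U(t)$ is stated for every $t$. Their Proposition 6.4 proves it for $t\notin J$, and this restriction is necessary. For $E_t(x)=1+x^2/2$ on $\mathbb R$ and $u_n(t)=e^{-t/\varepsilon_n}$, we have $V(0)=[0,1]$, while every cell is a point.

**Theorem B.**

1. *If $\mathcal H^2\big(\bigcup_tC(t)\big)=0$, then (C) holds and every DV solution is a Balanced Viscosity solution.*
2. *Suppose $\mathbf C=\{(t,x):x\in C(t)\}$ has $\sigma$-finite $\mathcal H^1$ measure. Then part 1 applies, and every DV solution has at most countably many discontinuities. Every sequence as in Theorem A has a subsequence converging everywhere to a Balanced Viscosity solution with initial value $u_0$.*

Countably $\mathcal H^1$-rectifiable sets have $\sigma$-finite $\mathcal H^1$ measure, so part 2 contains [ARS, Theorem 2]. Part 1 applies, for example, to every energy satisfying (E1)–(E3) on $H=\mathbb R$. In both theorems, existence for every $u_0\in D$ follows by taking $u_n(0)=u_0$.

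## 3. Preliminaries

Besides textbook analysis, we use four standard facts. Each is also used in [ARS], and none concerns the limit $\varepsilon\to0$.

**(F1) The flow at fixed $\varepsilon$** [MRS13, Theorem 4.4]. For each initial value in $D$, (1) has a solution $u\in H^1(0,T;H)$ with values in $D$, and
$$E_t(u(t))+\int_s^t\varepsilon|u'|^2\,dr=E_s(u(s))+\int_s^tP_r(u(r))\,dr\qquad(s\le t).\tag{3}$$
The solution is unique by Gronwall's lemma, since $\partial E_t+\lambda\,\mathrm{Id}$ is monotone.

**(F2) The slope is an upper gradient** [AGS, Corollary 2.4.10]. For Lipschitz $\theta:[\alpha,\beta]\to D$,
$$|E_t(\theta(\beta))-E_t(\theta(\alpha))|\le\int_\alpha^\beta g_t(\theta)|\theta'|\,dr.$$

**(F3) Derivatives over null sets** [SV, Theorem 1]. Let $f$ be a real function on an interval and let $N\subset\mathbb R$ be null. Then $f'=0$ at almost every point of $f^{-1}(N)$ where $f$ is differentiable.

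**(F4) Borel selection** [K, Theorem 18.18]. A Borel subset of $[0,T]\times H$ whose fibres are all nonempty and compact contains the graph of a Borel map.

We record some direct consequences of the hypotheses. By (E2), $E_t\le e^{C_P|t-s|}E_s$. So if $K$ is a sublevel of $E_0$, then $K$ is compact, $E$ and $P$ are bounded on $[0,T]\times K$, and each $P_t$ is continuous on $K$. Also $P$ is Borel there, being a limit of difference quotients of the lower semicontinuous function $E$.

By (E3), $\xi\in\partial E_t(x)$ if and only if
$$E_t(y)\ge E_t(x)+\langle\xi,y-x\rangle-\tfrac\lambda2|y-x|^2\qquad\text{for all }y\in D.$$
This inequality passes to the limit when $(t_n,x_n)\to(t,x)$ and $\xi_n\rightharpoonup\xi$. Hence $g$ is jointly lower semicontinuous. It also gives
$$E_t(x)\le E_t(y)+g_t(x)|x-y|+\tfrac\lambda2|x-y|^2\qquad\text{if }g_t(x)<\infty.\tag{4}$$

The next lemma is the only place where (C) enters the proof of Theorem A.

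**Lemma 1.** *Under (C), $E_t$ is constant on cells, and $c_t(U_0,U_1)\ge|E_t(U_0)-E_t(U_1)|$.*

*Proof.* By (4), $E_t$ is continuous on $C(t)$. It therefore maps each component onto a null interval, which is a point.

Let $\theta$ be admissible and put $f=E_t\circ\theta$, a Lipschitz function. By (C) and (F3), $f'=0$ a.e. outside $G$. By (F2), $|f'|\le g_t(\theta)|\theta'|$ a.e. on $G$. Integrating gives the bound. ∎

**Lemma 2.** *Let $w_n$ be continuous maps from a compact interval into a compact set $K\subset H$. A subsequence of their graphs converges to a compact set. Every such limit $\mathbf W$ has nonempty connected fibres.*

*Proof.* The first assertion is Blaschke's selection theorem. The fibre $W(s)$ contains the cluster points of $(w_n(s))$, so it is nonempty.

Suppose $W(s)=A\cup B$, with $A$ and $B$ nonempty compact sets at distance $2d>0$. Choose $\alpha_n,\beta_n\to s$ such that $w_n(\alpha_n)$ tends to a point of $A$ and $w_n(\beta_n)$ tends to a point of $B$. For large $n$ there is $s_n$ between $\alpha_n$ and $\beta_n$ with $\operatorname{dist}(w_n(s_n),A)=d$. A cluster point of $(w_n(s_n))$ lies in $W(s)$ but in neither $A$ nor $B$, a contradiction. ∎

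## 4. The parametrized limit

Let $u_n$ be as in Theorem A. This section does not use (C).

By (2), (3) and Gronwall's lemma, the energies $E_t(u_n(t))$ are uniformly bounded. So all $u_n$ take values in one sublevel $K$ of $E_0$. By (3) and (1), there is a constant $M$ with
$$|P|\le M\ \text{ on }[0,T]\times K,\qquad\int_0^T\varepsilon_n|u_n'|^2\,dt\le M,\qquad g_t(u_n(t))\le\varepsilon_n|u_n'(t)|\ \text{ a.e.}\tag{5}$$

Although $E$ is only lower semicontinuous, it behaves continuously along the flows.

**Lemma 3 (no loss of energy).** *If $t_n\to t$ and $u_n(t_n)\to x$, then $E_{t_n}(u_n(t_n))\to E_t(x)$.*

*Proof.* Passing to a subsequence, assume $E_{t_n}(u_n(t_n))\to\ell$ and $t_n/\varepsilon_n\to r_0\in[0,\infty]$. By lower semicontinuity, it suffices to prove $\ell\le E_t(x)$.

We look backwards on the fast time scale. For $0\le r\le t_n/\varepsilon_n$, put $t_n^r=t_n-\varepsilon_nr$ and $x_n^r=u_n(t_n^r)$. The Cauchy–Schwarz inequality, (3) and (5) give
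$$|x_n^r-u_n(t_n)|\le\sqrt{Mr},\qquad E_{t_n}(u_n(t_n))\le E_{t_n^r}(x_n^r)+M\varepsilon_nr.\tag{6}$$

If $r_0=0$, take $r=t_n/\varepsilon_n$ in (6). Then $t=0$, and (2) yields $x=u_0$ and $\ell\le E_0(u_0)$.

If $r_0>0$, define $\gamma(r)=\liminf_ng_{t_n^r}(x_n^r)$ for $0<r<r_0$. By Fatou's lemma and (5), $\int_0^{r_0}\gamma^2\,dr\le M$. Where $\gamma(r)<\infty$, apply (4) at $(t_n^r,x_n^r)$ with $y=x$. Together with (6), this gives
$$\ell\le E_t(x)+\gamma(r)\sqrt{Mr}+\tfrac\lambda2Mr.$$
Since $1/r$ is not integrable at $0$, we have $\liminf_{r\downarrow0}r\gamma(r)^2=0$. Hence $\ell\le E_t(x)$. ∎

**The new parameter.** Put $L_n=T+\int_0^T\varepsilon_n|u_n'|^2\,dt\in[T,T+M]$. Define $\tau_n:[0,1]\to[0,T]$ and $v_n:[0,1]\to K$ by
$$\tau_n(s)+\int_0^{\tau_n(s)}\varepsilon_n|u_n'|^2\,dt=L_ns,\qquad v_n=u_n\circ\tau_n.\tag{7}$$
Each $\tau_n$ is an increasing $L_n$-Lipschitz bijection.

Suppose $g_{\tau_n(s)}(v_n(s))\ge\kappa>0$ for all $s\in[\alpha,\beta]$. By (5), almost everywhere on the corresponding time interval, $\varepsilon_n|u_n'|^2$ is at least $\kappa|u_n'|$ and at least $\kappa^2/\varepsilon_n$. So (7) gives
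$$|v_n(\beta)-v_n(\alpha)|\le\frac{L_n}{\kappa}(\beta-\alpha),\qquad\tau_n(\beta)-\tau_n(\alpha)\le\frac{\varepsilon_nL_n}{\kappa^2}.\tag{8}$$

Put $p_n(t)=P_t(u_n(t))$. Pass to a subsequence along which:

- $L_n\to L$, and $\tau_n\to\tau$ uniformly;
- $p_n\rightharpoonup^*p$ in $L^\infty(0,T)$;
- the graphs of $v_n$ converge to a compact set $\mathbf\Theta\subset[0,1]\times K$.

The map $\tau:[0,1]\to[0,T]$ is nondecreasing, onto and $L$-Lipschitz. Define the Lipschitz functions
$$m(s)=Ls-\tau(s),\qquad h(s)=E_0(u_0)+\int_0^{\tau(s)}p\,dt-m(s).\tag{9}$$
Note that $m$ is nondecreasing.

**Proposition 4.** *Let $x\in\Theta(s)$ and $t=\tau(s)$.*

*(i) $E_t(x)=h(s)$.*

*(ii) Suppose $0<\kappa<g_t(x)$. Then, for $r$ in a neighbourhood of $s$ in $[0,1]$, we have $\tau(r)=t$ and $\Theta(r)=\{v(r)\}$, where $v$ is $L/\kappa$-Lipschitz and $v(r)\notin C(t)$.*

*(iii) $\Theta(s)$ lies in a single cell at time $t$, which we denote by $Z(s)$.*

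*Proof.* Choose $s_n\to s$ with $v_n(s_n)\to x$.

(i) By (3) and (7),
$$E_{\tau_n(s_n)}(v_n(s_n))=E_0(u_n(0))+\int_0^{\tau_n(s_n)}p_n\,dr-\big(L_ns_n-\tau_n(s_n)\big).$$
The right side tends to $h(s)$. The left side tends to $E_t(x)$ by Lemma 3.

(ii) By lower semicontinuity, there is $\rho>0$ such that $g_{t'}(y)>\kappa$ whenever $|t'-t|\le\rho$ and $|y-x|\le\rho$. Choose $\delta>0$ with $L\delta<\min\{\rho,\kappa\rho\}$, and let $I=(s-\delta,s+\delta)\cap[0,1]$. For large $n$, we have $s_n\in I$ and
$$|\tau_n(r)-t|\le\rho,\qquad|v_n(s_n)-x|+\frac{L_n}\kappa|r-s_n|<\rho\qquad\text{for all }r\in I.$$
Then $v_n$ cannot meet the sphere $|y-x|=\rho$ on $I$. Otherwise (8), applied between $s_n$ and the nearest parameter in $I$ at which it does, would contradict the second inequality.

So $v_n(I)$ lies in the ball, and (8) holds for all $\alpha<\beta$ in $I$. In the limit, $\tau$ is constant on $I$, and
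$$|y-x|\le\rho,\qquad|y-y'|\le\frac L\kappa|r-r'|\qquad\text{for }r,r'\in I,\ y\in\Theta(r),\ y'\in\Theta(r').$$
Taking $r=r'$ shows that $\Theta(r)$ is a point. This point is noncritical by the choice of $\rho$.

(iii) If $\Theta(s)$ contains a noncritical point, it is a singleton by (ii). Otherwise it is a connected subset of $C(t)$, by Lemma 2. ∎

## 5. Proof of Theorem A

**Step 1: the limit graph and the measure.** Write $\tau^{-1}(t)=[a(t),b(t)]$. The graph of $u_n$ is $\{(\tau_n(s),v_n(s)):s\in[0,1]\}$, and $\tau_n\to\tau$ uniformly. So these graphs converge to the compact set $\mathbf V$ with fibres
$$V(t)=\bigcup_{a(t)\le s\le b(t)}\Theta(s).\tag{10}$$
These fibres are connected by Lemma 2.

Let $\mu$ be the image under $\tau$ of the measure $m'(s)\,ds$. By (9), for $t_1\le t_2$,
$$\mu([t_1,t_2])=m(b(t_2))-m(a(t_1))=h(a(t_1))-h(b(t_2))+\int_{t_1}^{t_2}p\,dt.\tag{11}$$
In particular $\mu(\{t\})=L(b(t)-a(t))$. The set of atoms is the countable set $J=\{t:a(t)<b(t)\}$.

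If $t>0$, then $\tau$ is not constant near $a(t)$. By Proposition 4(ii), $Z(a(t))$ is then a component of $C(t)$. The same holds for $Z(b(t))$ if $t<T$. Consequently:
$$\text{for }t\notin J,\quad V(t)=\Theta(a(t))\text{ lies in one component of }C(t).\tag{12}$$

**Step 2: the curve.** Pass to a further subsequence so that $u_n(t)$ converges for every $t\in J$. Fatou's lemma, applied on arbitrary measurable sets, gives $\liminf p_n\le p\le\limsup p_n$ a.e. Choose a Borel representative of $p$ for which this holds everywhere.

Every cluster point of $(u_n(t))$ lies in $V(t)$. So both $\liminf p_n(t)$ and $\limsup p_n(t)$ belong to $P_t(V(t))$. This set is an interval, because $V(t)$ is connected, so it contains $p(t)$. Thus the Borel set $\{(t,x)\in\mathbf V:P_t(x)=p(t)\}$ has nonempty compact fibres. By (F4), there is a Borel map $u$ with
$$u(t)\in V(t),\qquad P_t(u(t))=p(t)\qquad\text{for all }t.\tag{13}$$

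On the Borel set where $\lim u_n(t)$ exists, redefine $u(t)$ to be this limit. This preserves (13), since there $p(t)=\lim p_n(t)=P_t(\lim u_n(t))$. In particular, $u(0)=u_0$.

**Step 3: energy balance and one-sided limits.** By (10), choose $\sigma(t)\in[a(t),b(t)]$ with $u(t)\in\Theta(\sigma(t))$. We can take $\sigma(0)=0$, since $u(0)=\lim v_n(0)$. We can also take $\sigma(T)=1$: this is forced if $T\notin J$, and otherwise $u(T)=\lim v_n(1)$.

Since $\tau\circ\sigma$ is the identity, $\sigma$ is increasing, with $\sigma(t-)=a(t)$ and $\sigma(t+)=b(t)$. Proposition 4(i) gives $e=h\circ\sigma$. So $e$ has bounded variation, is continuous at each $t\notin J$, and satisfies
$$e(t-)=h(a(t)),\qquad e(t+)=h(b(t)).$$
Now (11) and (13) give $e(t-)-e(t+)=\mu(\{t\})$ and (D1).

We have $U(t)=Z(\sigma(t))$. Set $U(t-)=Z(a(t))$ and $U(t+)=Z(b(t))$, so that $e(t\pm)=E_t(U(t\pm))$. Since $\mathbf\Theta$ is closed, the cluster points of $u(r)$ as $r\uparrow t$ lie in $\Theta(a(t))\subset U(t-)$. Those as $r\downarrow t$ lie in $\Theta(b(t))\subset U(t+)$. With Step 1, this proves (D2), and all of (D3) except the identities for the cost.

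**Step 4: the cost of a jump.** We claim that
$$c_t(Z(\alpha),Z(\beta))=L(\beta-\alpha)\qquad\text{whenever }a(t)\le\alpha\le\beta\le b(t).\tag{14}$$
For $r\in[0,1]$, choose any point $\theta(r)\in\Theta(\alpha+r(\beta-\alpha))$. We check that $\theta$ is admissible.

(a) Let $r\in G$ and $0<\kappa<g_t(\theta(r))$. By Proposition 4(ii), near $r$ the map $\theta$ is noncritical and $L(\beta-\alpha)/\kappa$-Lipschitz. So $G$ is open and $\theta$ is locally Lipschitz on $G$. Letting $\kappa\uparrow g_t(\theta(r))$ at points of differentiability gives
$$g_t(\theta)|\theta'|\le L(\beta-\alpha)\qquad\text{a.e. on }G.$$

(b) By Proposition 4(i) and (9), $E_t(\theta(r))=h(\alpha)-rL(\beta-\alpha)$, which is affine in $r$.

(c) Since $\mathbf\Theta$ is closed, the cluster points of $\theta$ at $r$ lie in $\Theta(\alpha+r(\beta-\alpha))$. By Proposition 4(iii), this set lies in the cell of $\theta(r)$.

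The bound in (a) gives "$\le$" in (14). Lemma 1 and (b) give "$\ge$".

Apply (14) to the pairs $(a(t),b(t))$, $(a(t),\sigma(t))$ and $(\sigma(t),b(t))$. Since $\mu(\{t\})=L(b(t)-a(t))$, the remaining identities in (D3) follow. Hence $u$ is a DV solution.

**Step 5: the five claims.**

1. This follows from (12) and (13).
2. For $t\in J$, $u_n(t)\to u(t)$ by Step 2. For $t\notin J$, all cluster points of the relatively compact sequence $(u_n(t))$ lie in $V(t)\subset U(t)$.
3. Our subsequence has the same limit on $A$ as the whole sequence. By Step 2, $u$ equals this limit on $A$.
4. For $t\notin J\cup\Sigma$, $V(t)$ is a point by (12), so $u_n(t)$ converges. A diagonal extraction handles the countable set $J\cup(A\cap\Sigma)$. This uses only Step 1, which does not need (C).
5. If $\Sigma$ is countable, apply claim 4 and then claim 3 with $A=[0,T]$. If $\Sigma$ is null, use claim 2: for $t\notin\Sigma$, every cell is a point. ∎

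## 6. Proof of Theorem B

We use one covering observation.

> $(*)$ Let $Y\subset\mathbb R$ and $w:Y\to H$. Suppose $|y-z|\le\lambda|w(y)-w(z)|^2$ for all $y,z\in Y$, and $\mathcal H^2(w(Y))=0$. Then $Y$ is null.

Indeed, if sets $B_i$ cover $w(Y)$, their preimages cover $Y$ and have diameters at most $\lambda(\operatorname{diam}B_i)^2$.

**Part 1.** To obtain (C), apply $(*)$ to $Y=E_t(C(t))$, with $w(y)$ any point of $C(t)$ of energy $y$. The required inequality follows from (4).

Let $u$ be any DV solution. Since $e$ is bounded, $u$ takes values in a sublevel $K$ of $E_0$. Let $M$ bound $|P|$ on $[0,T]\times K$. For $s\le t$, put
$$R(s,t)=\int_s^tP_r(u(r))\,dr-\big[E_t(u(t))-E_s(u(t))\big].$$
Then $|R(s,t)|\le2M(t-s)$. By Lebesgue's differentiation theorem and the definition of $P$, there is a null set $N$ such that, for $t\notin N$, $R(s,t)=o(t-s)$ as $s\uparrow t$.

For $s<t$ outside $J$, combine (D1) with (4) at the critical point $u(s)$. This gives
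$$\mu([s,t])\le\tfrac\lambda2|u(t)-u(s)|^2+R(s,t).\tag{15}$$

We again use the dissipation as a parameter. For $0<y<\mu([0,T])$, let
$$q(y)=\min\{t:\mu([0,t])\ge y\}.$$
This nondecreasing map sends Lebesgue measure to $\mu$. So we must show that $Y=q^{-1}([0,T]\setminus J)$ is null. For $y\in Y$ we have $\mu([0,q(y)])=y$. Hence
$$\mu([q(z),q(y)])=y-z\qquad\text{for }z<y\text{ in }Y.\tag{16}$$

At almost every $y\in Y$, the derivative $q'(y)$ exists and is finite, and by (F3) either $q(y)\notin N$ or $q'(y)=0$. In both cases $R(q(z),q(y))=o(y-z)$ as $z\uparrow y$. So, up to a null set, $Y$ is the union over $k\ge1$ of the sets
$$Y_k=\big\{y\in Y:\ R(q(z),q(y))\le\tfrac12(y-z)\ \text{ for all }z\in Y\cap(y-\tfrac1k,y)\big\}.$$
By (15) and (16),
$$|y-z|\le\lambda\,|u(q(y))-u(q(z))|^2\qquad\text{for }y,z\in Y_k\text{ with }|y-z|<\tfrac1k.$$
The set $u(q(Y))$ lies in $\bigcup_tC(t)$, so it is $\mathcal H^2$-null. By $(*)$, $Y_k$ meets every interval of length less than $1/k$ in a null set. Hence $Y$ is null, and $\mu$ is concentrated on $J$.

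**Part 2.** The hypothesis implies $\mathcal H^2(\mathbf C)=0$. Projecting onto $H$ gives the hypothesis of part 1.

If $t\in\Sigma$, then $C(t)$ contains a connected set with two distinct points $x,y$. Its image under the $1$-Lipschitz function $|\cdot-x|$ contains $[0,|y-x|]$. So $\mathcal H^1(\{t\}\times C(t))>0$. These slices are disjoint closed subsets of $\mathbf C$, and $\sigma$-finiteness therefore forces $\Sigma$ to be countable.

A DV solution has relatively compact range. By (D2), it is thus continuous at every point outside the countable set $J\cup\Sigma$. The last assertion follows from Theorem A(5) and part 1. ∎
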